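\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\CH{{\mathcal H}}
\def\CK{{\mathcal K}}
\def\Kbar{{\overline{\mathcal K}}}
\def\FZ{{\mathfrak Z}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fo{{\mathfrak o}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\rhobar{{\overline{\rho}}}
\def\unif{{\varpi}}

\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

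\numberwithin{equation}{section}

\begin{document}
\title[Fourier inversion and the integral Bernstein center]
{Fourier inversion and the integral Bernstein center for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Helm's theorem that a map from the integral Bernstein
center of $\GL_n(F)$ to a Galois deformation ring, compatible with local Langlands,
produces the families of representations predicted by Emerton and Helm.  The main step,
that the integral center is the endomorphism ring of the space of compactly supported
Whittaker functions, is deduced from Bernstein's theorem in characteristic zero by
Fourier inversion on the mirabolic subgroup.  The proof uses no types, no
classification of modular representations, and no structure theory of the integral center.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and $G = \GL_n(F)$.  The {\em Bernstein center} of a category
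of smooth representations of $G$ is the ring of natural endomorphisms of its objects.
With complex coefficients it is the ring of regular functions on the variety of
supercuspidal supports~\cite{BD}.  Bushnell and Henniart~\cite{BH} showed that it can
be read off from a single representation: it is the endomorphism ring of
$W = \cInd_U^G \Psi$, where $\Psi$ is a generic character of a maximal unipotent subgroup $U$.

Now take coefficients in the Witt vectors $W(k)$ of an algebraically closed field of
characteristic $\ell \neq p$.  The center $\FZ$ is still a ring of functions on
supercuspidal supports, but it is cut out by congruences that are hard to write down.
Helm studied this ring in~\cite{H1}, and proved in~\cite[Theorem 5.2]{H2} that the theorem
of Bushnell and Henniart remains true for it.  He deduced the main theorem of that
paper~\cite[Theorem 7.8]{H2}: if $\FZ$ maps to the framed deformation ring of a Galois
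representation $\rhobar$, compatibly with local Langlands, then the families $\pi(\rho)$
conjectured in~\cite{EH} exist for the deformations $\rho$ of $\rhobar$.
The required map was later constructed by Helm and Moss~\cite{H3,HM}.

Our purpose is to give simple proofs of these two theorems of Helm.  They appear below as
Corollary~\ref{cor:End} and Theorem~\ref{thm:main}, for all $n$ and all $\ell \neq p$.

An endomorphism of $W$ gives an element $z$ of the center in characteristic zero, and the
difficulty is to show that $z$ is integral.  In~\cite{H2} this is tested on projective
modules built from cuspidal types.  Their derivatives are computed through the
classification of modular representations by M\'{\i}nguez and S\'echerre~\cite{MS}, and the
conclusion rests on a saturation property of the center taken from~\cite{H1}.  The admissibility
of $\pi(\rho)$ comes from the finiteness theorem of~\cite{H1}.  More recent work on quasi-split
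groups~\cite{DHKM,GK} takes the endomorphism ring of $W$ itself as the basic object; the
analogue of the Bushnell--Henniart isomorphism is obtained in~\cite{DHKM} at banal primes.
We know of no earlier proof, valid for every $\ell \neq p$, that avoids the structure theory of $\FZ$.

We test integrality on the regular representation.  Let $\Kbar$ be an algebraic closure of the
fraction field of $W(k)$.  Then $z$ is integral exactly when the map
$$C_c^\infty(G,W(k)) \stackrel{z}{\longrightarrow} C_c^\infty(G,\Kbar) \longrightarrow C_c^\infty(G,\Kbar/W(k))$$
vanishes.  Because $z$ preserves $W$, the image of this map has zero top derivative.
But Fourier inversion shows that a nonzero $G$-stable module of compactly supported functions, with
any coefficients, has nonzero top derivative (Lemma~\ref{lemma:key}).  So $z$ is integral.
The family $\pi(\rho)$ is then generated by one vector in the product of its prescribed
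generic fibers.  It is admissible because the eigenvalues of Frobenius are integral and supercuspidal
matrix coefficients have compact support modulo the center.

The statements just described are Helm's, and so is the construction of $\pi(\rho)$ inside the product
of its generic fibers (\cite[Lemma 6.4]{H2}, building on~\cite[\S 6.3]{EH}).  The
characteristic zero step in Theorem~\ref{thm:center} amounts to~\cite[Theorem 4.3]{BH} for $\GL_n$;
we include a proof.  Induction along the mirabolic subgroup is the method of Gelfand--Kazhdan
and Bernstein--Zelevinsky~\cite[\S 5]{BZ1}.  The replacement of $(U,\Psi)$ by a character of a compact
group goes back to Rodier~\cite{R}, and the character we use is of the kind that occurs in the explicit
Whittaker functions of~\cite{PS}.  What we add is the integrality argument above,
and the observation that $\pi(\rho)$ can be constructed with no finiteness theorem for $\FZ$.
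That theorem is used only in a supplement, Theorem~\ref{thm:universal}, where we recover
Helm's universal property of $W$.

\section{The integral Bernstein center} \label{sec:center}

Let $F/\QQ_p$ be finite, with ring of integers $\fo$, uniformizer $\unif$, and residue field of
order $q$.  Put $G = \GL_n(F)$ and $K_0 = \GL_n(\fo)$, and let $k$ and $\Kbar$ be as above.
The ring $W(k)$ contains $1/p$ and all roots of unity of $p$-power order.  Hence Haar measures,
Fourier transforms on $F^m$, and the projector $e_K$ onto the invariants of a
pro-$p$ group $K$ are all defined over $W(k)$.  All representations are smooth.  If $A$ is a Noetherian
$W(k)$-algebra, an $A[G]$-module $V$ is {\em admissible} if $V^K$ is finitely generated over $A$ for
all compact open $K$.  It is enough to check this for pro-$p$ groups, so admissibility passes to
submodules, quotients and base changes.

For a $W(k)$-module $E$ we write $\CH(E) = C_c^\infty(G,E)$, with $G$ acting by left translation,
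and we put $\CH = \CH(W(k))$.  For a $W(k)$-algebra $R$, let $\FZ_R$ be the center of $\Rep_R(G)$, and put
$\FZ = \FZ_{W(k)}$.  Since $V = \CH(R) \otimes_{\CH(R)} V$ for every $V$ in $\Rep_R(G)$, the ring $\FZ_R$ is the
ring of $R$-linear endomorphisms of $\CH(R)$ that commute with left and right translations.  Thus
\begin{equation} \label{eq:integral}
\FZ = \{ z \in \FZ_{\Kbar} : z\CH \subseteq \CH \}.
\end{equation}

Let $U$ be the group of upper unitriangular matrices.  Fix a character $\psi: F \rightarrow W(k)^\times$
that is trivial on $\unif\fo$ but not on $\fo$, and set
$$\Psi(x) = \psi(x_{1,2} + x_{2,3} + \dots + x_{n-1,n})$$
for any matrix $x$.  This restricts to a generic character of $U$.  The {\em top derivative} $V^{(n)}$
is the module of coinvariants $V_{U,\Psi}$, and an irreducible representation is {\em generic} if its top
derivative is nonzero.  We put $W = \cInd_U^G \Psi$.  Generic characters are conjugate under
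the diagonal torus, so neither $V^{(n)}$ nor $W$ depends on $\Psi$, up to isomorphism.

We use four classical facts about representations over an algebraically closed field $C$ of
characteristic zero.  They are usually stated for $C = \CC$; as in~\cite{H1,H2}, we apply them to
fields containing $W(k)$.  A {\em cuspidal pair} $(M,\sigma)$ consists of the Levi factor $M$ of a standard
parabolic subgroup $Q$ and an irreducible supercuspidal representation $\sigma$ of $M$ over $C$.
We write $i_Q^G$ for normalized induction.

\begin{enumerate}
\item[(C1)] Each $z \in \FZ_C$ acts on $i_Q^G\sigma$ by a scalar $z(M,\sigma)$.  This identifies $\FZ_C$
with the ring of functions on conjugacy classes of cuspidal pairs for which each
$\chi \mapsto z(M,\sigma\chi)$ is regular on the torus of unramified characters of $M$
\cite[2.11, 2.13]{BD}.
\item[(C2)] The representation $i_Q^G\sigma$ has finite length, its constituents are the irreducible
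representations with supercuspidal support $(M,\sigma)$, and its top derivative has dimension one
\cite[2.8, 2.9, 4.4, 4.6]{BZ2}.
\item[(C3)] An element of $\CH(C)$ that annihilates all irreducible representations is zero
\cite[2.20]{BZ1}.
\item[(C4)] For $s \in \sigma$ and $K \subset M$ compact open, the function $m \mapsto e_K m s$
has compact support modulo the center of $M$ \cite[3.21]{BZ1}.
\end{enumerate}
The main theorem needs only one result that involves characteristic $\ell$.
\begin{enumerate}
\item[(FL)] A finitely generated admissible representation of $G$ over a field of characteristic
different from $p$ has finite length \cite[II.5.10]{V}.
\end{enumerate}

\section{The top derivative} \label{sec:derivative}

Let $P_n \subset G$ be the mirabolic subgroup, consisting of the matrices with last row $(0,\dots,0,1)$.
For $n \geq 2$ we have $P_n = \GL_{n-1}(F) \ltimes N$, where $N = F^{n-1}$ is a space of column vectors.
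We identify a row vector $\xi$ with the character $x \mapsto \psi(\xi x)$ of $N$.  Then $\Psi|_N$ is
$\xi_0 = (0,\dots,0,1)$.  The group $\GL_{n-1}(F)$ is transitive on nonzero row vectors,
and the stabilizer of $\xi_0$ is $P_{n-1}$.

\begin{lemma} \label{lemma:key}
Let $E$ be any $W(k)$-module.  If $X$ is a nonzero $W(k)[G]$-submodule of $\CH(E)$, then
$X^{(n)} \neq 0$.
\end{lemma}
\begin{proof}
We claim that if $f \in C_c^\infty(P_n,E)$ and $f(1) \neq 0$, then
\begin{equation} \label{eq:claim}
\int_U f(huh^{-1})\Psi(u)\,du \neq 0 \quad \text{for some } h \in P_n.
\end{equation}
This is trivial for $n = 1$.  For $n \geq 2$, the Fourier transform
$\hat f(\xi) = \int_N f(x)\psi(\xi x)\,dx$ is nonzero by Fourier inversion.  It is locally constant, so it is
nonzero at some $\xi \neq 0$.  After conjugating $f$ by an element of $\GL_{n-1}(F)$, we may assume that
$\hat f(\xi_0) \neq 0$.  In other words, the function $y \mapsto \int_N f(xy)\Psi(x)\,dx$, which lies in
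$C_c^\infty(P_{n-1},E)$, is nonzero at $1$.  By induction there is an $h \in P_{n-1}$ with
$$\int_{U \cap P_{n-1}} \int_N f(xhuh^{-1})\Psi(x)\Psi(u)\,dx\,du \neq 0.$$
The substitution $x \mapsto hxh^{-1}$ preserves $\Psi|_N$ and scales $dx$ by a power of $q$.
This gives~\eqref{eq:claim}.

Now $X$, being stable under translation, contains an $f$ with $f(1) \neq 0$.  Choose $h$ as in~\eqref{eq:claim}.
The map $X \rightarrow E$ given by $\phi \mapsto \int_U \phi(uh^{-1})\Psi(u)\,du$ factors through $X^{(n)}$,
and it is nonzero on the translate $g \mapsto f(hg)$.
\end{proof}

We next realize $V^{(n)}$ as a direct summand of $V$.  Let $I_n \subset K_0$ be the pro-$p$ group of matrices
that are upper unitriangular modulo $\unif$, and put $J_n = I_n \cap P_n$.  The function $\Psi$ is a character of $I_n$.
Let $e$ be the measure $\Psi(j)^{-1}dj$ on $J_n$, where $dj$ has total mass one.  It acts on any
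representation as the projector onto the $(J_n,\Psi)$-eigenvectors.

\begin{lemma} \label{lemma:e}
For every $W(k)[P_n]$-module $V$, the natural map $eV \rightarrow V^{(n)}$ is an isomorphism.
\end{lemma}
\begin{proof}
Again we use induction, the case $n=1$ being trivial.  The Fourier transform turns the Hecke algebra of $N$ into the
algebra of locally constant, compactly supported functions of $\xi$ under pointwise multiplication.  So $V$ is the module
of compactly supported sections of a $\GL_{n-1}(F)$-equivariant sheaf on the space of row vectors, whose stalk at
$\xi_0$ is the $P_{n-1}$-module $V_{N,\Psi}$.

We have $J_n = I_{n-1} \ltimes \fo^{n-1}$.  The $(\fo^{n-1},\Psi)$-eigenvectors in $V$ are the sections over
$\xi_0 + \unif\fo^{n-1}$.  This is the set of last rows of elements of $I_{n-1}$.  It is therefore a single $I_{n-1}$-orbit,
in which $\xi_0$ has stabilizer $J_{n-1}$, and the sections over it form the module
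$\Ind_{J_{n-1}}^{I_{n-1}} V_{N,\Psi}$.  By Frobenius reciprocity, evaluation at $\xi_0$ maps $eV$ isomorphically
onto the $(J_{n-1},\Psi)$-eigenvectors of $V_{N,\Psi}$.  By induction these map isomorphically onto
$(V_{N,\Psi})^{(n-1)} = V^{(n)}$.
\end{proof}

From now on we identify $V^{(n)}$ with $eV$.  This functor is visibly exact and commutes with base change.
Over a field, the adjoint of $e$ on the smooth dual $V^\vee$ is the projector attached to $\Psi^{-1}$.  Hence
\begin{equation} \label{eq:dual}
V^{(n)} = 0 \quad \text{if and only if} \quad (V^\vee)^{(n)} = 0.
\end{equation}

\section{Endomorphisms of $W$} \label{sec:End}

\begin{theorem} \label{thm:center}
Every endomorphism $t$ of the functor $V \mapsto eV$, from $\Rep_{W(k)}(G)$ to $W(k)$-modules,
is given by a unique element of $\FZ$.
\end{theorem}
\begin{proof}
We first find an element of $\FZ_{\Kbar}$.  Note that, by naturality, $t$ is $R$-linear on
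$R[G]$-modules for every $W(k)$-algebra $R$.  Let $(M,\sigma)$ be a cuspidal pair over $\Kbar$.
By (C2), $t$ acts on the line $e\, i_Q^G\sigma$ by a scalar $t(M,\sigma)$.  It acts by the same scalar on $e\pi$,
where $\pi$ is the unique generic irreducible representation with support $(M,\sigma)$.  So the
scalar depends only on the conjugacy class of the pair.

Let $B$ be the coordinate ring of the torus of unramified characters of $M$, let
$\chi_B: M \rightarrow B^\times$ be the universal character, and put $\Pi = i_Q^G(\sigma \otimes \chi_B)$.
As a $B[K_0]$-module, $\Pi$ is $(i_Q^G\sigma) \otimes_{\Kbar} B$.  Since $J_n \subset K_0$, the $B$-module $e\Pi$ is free of rank one,
and $t$ acts on it by some $b \in B$.  Specializing gives $t(M,\sigma\chi) = b(\chi)$.  By (C1) there is thus a
$z \in \FZ_{\Kbar}$ that agrees with $t$ on $e\pi$ for every irreducible $\pi$ over $\Kbar$.

Let $f \in e\CH$.  For a vector $v$ in such a $\pi$, the map $\phi \mapsto \phi v$ from $\CH(\Kbar)$ to $\pi$ is
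$G$-equivariant, so $(zf - tf)v = (z-t)(fv) = 0$.  By (C3),
\begin{equation} \label{eq:agree}
zf = tf \in \CH \quad \text{for all } f \in e\CH.
\end{equation}

Let $X$ be the image of $z\CH$ in $\CH(\Kbar)/\CH = \CH(\Kbar/W(k))$.  By~\eqref{eq:agree} we have $eX = 0$,
so $X = 0$ by Lemma~\ref{lemma:key}.  Hence $z \in \FZ$ by~\eqref{eq:integral}.  Every $V$ is a quotient of a direct
sum of copies of $\CH$, so~\eqref{eq:agree} also shows that $z = t$ on every $eV$.

Finally, if $z \in \FZ$ annihilates $e\CH$, then the submodule $z\CH$ of $\CH$ has zero top derivative.  It vanishes by
Lemma~\ref{lemma:key}, and this proves uniqueness.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.2]{H2}}] \label{cor:End}
For every idempotent $\epsilon$ of $\FZ$, the natural map $\epsilon\FZ \rightarrow \End_{W(k)[G]}(\epsilon W)$
is bijective.
\end{corollary}
\begin{proof}
It suffices to treat $\epsilon = 1$.  Sending $f$ to the function $g \mapsto \int_U f(ug)\Psi(u)\,du$ identifies
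$e\CH = \CH^{(n)}$, with $G$ now acting by right translation, with $\cInd_U^G \Psi^{-1} \cong W$.  An endomorphism $T$
of this representation defines an endomorphism $T \otimes 1$ of the functor $V \mapsto e\CH \otimes_{\CH} V = eV$.
By the theorem, $T$ is the restriction of a unique endomorphism of $\CH$ commuting with left and right translations.
By symmetry between left and right, such endomorphisms correspond bijectively to elements of $\FZ$, acting
on the right regular representation.
\end{proof}

\section{co-Whittaker modules} \label{sec:whittaker}

Throughout this section $A$ is a Noetherian $W(k)$-algebra.

\begin{definition}[{\cite[3.2.1]{EH}, \cite[6.1]{H2}}]
A representation of $G$ over a field is {\em essentially AIG} if it is a sum of submodules of finite length, has an
absolutely irreducible generic socle, and has zero top derivative modulo that socle.  An admissible $A[G]$-module $V$
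is {\em co-Whittaker} if $V^{(n)} \cong A$ and $(V \otimes_A \kappa)^\vee$ is essentially AIG for the residue field $\kappa$
of every prime of $A$.
\end{definition}

\begin{proposition} \label{prop:criterion}
Let $V$ be an admissible $A[G]$-module generated by a vector $v \in eV$.  Suppose that $\FZ v \subseteq Av$, and that
the annihilator of $v$ in $A$ is zero.  Then $eV = Av$, and $V$ is co-Whittaker.
\end{proposition}
\begin{proof}
For $g \in G$, the operator $ege$ is an endomorphism of the functor in Theorem~\ref{thm:center}, so it is given by
some $z_g \in \FZ$.  Therefore
$$eV = \sum_{g \in G} A\, egv = \sum_{g \in G} A\, z_g v = Av \cong A.$$

A fiber $X = V \otimes_A \kappa$ is admissible and is generated by the line $eX$.  It has finite length by (FL).
A submodule $Y$ of $X$ is proper if and only if $eY = 0$, so the sum $X_0$ of all proper submodules satisfies $eX_0 = 0$.
Thus $X/X_0$ is the only irreducible quotient of $X$, and it is generic.  Its endomorphisms preserve a generating line and so are
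scalars; hence it is absolutely irreducible.  By duality for admissible representations, $X^\vee$ has finite length and
absolutely irreducible socle $(X/X_0)^\vee$, with quotient $X_0^\vee$.  By~\eqref{eq:dual} it is essentially AIG.
\end{proof}

Admissibility will come from the next lemma, a variant of the usual construction of lattices in supercuspidal
representations (compare~\cite[II.4.12]{V}).

\begin{lemma} \label{lemma:admissible}
Let $C$ be an $A$-algebra that is an algebraically closed field of characteristic zero.  Let $(M,\sigma)$ be a cuspidal pair
over $C$ such that all values of the central character of $\sigma$ are integral over $A$.  Then, for any vector $v$ in any subquotient of
$i_Q^G\sigma$, the module $A[G]v$ is admissible over $A$.
\end{lemma}
\begin{proof}
After lifting $v$, we may assume that it lies in $i_Q^G\sigma = \Ind_Q^G\tau$, where $\tau = \delta_Q^{1/2}\sigma$.
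The values of the central character of $\tau$ form a finitely generated group.  They are integral over $A$, since $q^{\pm 1/2}$ is.
So they generate a finite $A$-algebra $A' \subseteq C$.

The function $v$ takes finitely many values $s_1,\dots,s_r$ on $K_0$.  Let $S \subseteq \tau$ be the $A[M]$-module they generate.
As $G = QK_0$, we have $v \in \Ind_Q^G S$.  If $K$ is an open pro-$p$ subgroup of $M$, then $S^K$ is spanned over $A$ by the
vectors $e_K m s_i$ with $m \in M$.  By (C4) these lie in finitely many orbits under the center of $M$, and hence in a finitely
generated $A'$-module.  Thus $S$ is admissible over $A$.  Since $Q \backslash G$ is compact, $\Ind_Q^G S$ is admissible too,
and so is its submodule $A[G]v$.
\end{proof}

The rest of this section is not needed for the main theorem.  Let $\epsilon \in \FZ$ be the idempotent of a block
$\Rep_{W(k)}(G)_{[L,\pi]}$.  In the notation of~\cite{H2} we have $A_{[L,\pi]} = \epsilon\FZ$ and $W_{[L,\pi]} = \epsilon W$.
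For the next result only, we use the following finiteness statements from~\cite{H1}: the ring $A_{[L,\pi]}$ is Noetherian,
the block contains finitely many inertial classes over $\Kbar$, and its finitely generated objects are admissible over $A_{[L,\pi]}$.

\begin{theorem}[{\cite[Proposition 5.3, Theorem 6.3]{H2}}] \label{thm:universal}
The $W(k)[G]$-module $W_{[L,\pi]}$ is cyclic and projective, and it is admissible over $A_{[L,\pi]}$.  Its base change along any
map of $W(k)$-algebras $A_{[L,\pi]} \rightarrow A$ is co-Whittaker.  Every co-Whittaker $A[G]$-module in the block is a quotient of such a base change.
\end{theorem}
\begin{proof}
Exchanging left and right in the proof of Corollary~\ref{cor:End} gives $W \cong \CH * e$.  Choose an open normal pro-$p$
subgroup $K$ of $K_0$ that fixes the line $e\, i_Q^G\sigma$ for one pair in each inertial class of the block.  It then does so for all
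unramified twists of these pairs.  The idempotent $w = \epsilon(e * e_K)$ of $\CH$ therefore acts as $\epsilon e$ on all irreducible
representations over $\Kbar$, hence on $\CH$ by (C3), and hence on all modules.  So $W_{[L,\pi]} \cong \CH * w$ is cyclic and projective,
with $\Hom_G(W_{[L,\pi]},V) = eV$ for $V$ in the block.  Being cyclic, it is admissible.

By Corollary~\ref{cor:End}, the generator $w \in eW_{[L,\pi]}$ has zero annihilator in $A_{[L,\pi]}$.  By
Proposition~\ref{prop:criterion} it is a basis of $eW_{[L,\pi]}$.  The same proposition then applies to $w \otimes 1$ in any base change.

Conversely, let $V$ be co-Whittaker and in the block, and let $v$ be a basis of $eV$.  The dual of a fiber of $V' = V/A[G]v$ has zero top derivative
and embeds in an essentially AIG representation, so it is zero.  Nakayama's lemma, applied to the invariants of each open pro-$p$ subgroup,
gives $V' = 0$.  The action of $A_{[L,\pi]}$ on $eV = Av$ defines a map to $A$, and $w \otimes 1 \mapsto v$ is the required surjection.
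\end{proof}

\section{The local Langlands correspondence in families} \label{sec:langlands}

Let $r: G_F \rightarrow \GL_n(\kappa)$ be obtained from a continuous representation over a complete Noetherian local $W(k)$-algebra
with residue field $k$, by extension of scalars to a field $\kappa$ of characteristic zero.  Fix a Frobenius element $\Phi$, and let
$r'$ be the Weil group representation underlying the Weil--Deligne representation of $r$, so that $r'(\Phi) = r(\Phi)$.
We write $\Pi(r)$ for the smooth dual of the representation attached to $r^\vee$ by the generic local Langlands correspondence
of Breuil and Schneider.  Its formation commutes with extension of $\kappa$, and it has the following properties
\cite[\S 4.2 and Corollary 4.3.3]{EH}.

\begin{enumerate}
\item[(L1)] Over $\overline{\kappa}$, the representation $\Pi(r)$ is a subquotient of $i_Q^G\sigma_r$, where $\sigma_r = \bigotimes_j \sigma_j$ is
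supercuspidal.  Up to twists by powers of $|\det|^{1/2}$, the $\sigma_j$ correspond under local Langlands to the irreducible
constituents $r'_j$ of $r'$.  In particular the central character of $\sigma_j$ corresponds to $\det r'_j$, up to a power of $|\cdot|^{1/2}$.
\item[(L2)] The dual of $\Pi(r)$ is essentially AIG.
\end{enumerate}

By (L1) and (C1), $\FZ$ acts on $\Pi(r)$ through a homomorphism $f_r: \FZ \rightarrow \kappa$, namely evaluation at the supercuspidal
support that corresponds to $r$.

Now let $\rhobar: G_F \rightarrow \GL_n(k)$ be continuous, with universal framed deformation $\rho^\Box$ over $R_{\rhobar}^\Box$.
The semisimple correspondence modulo $\ell$ attaches to $\rhobar$ a block $[L,\pi]$ and a maximal ideal $\fm$ of its center.
Let $(A_{[L,\pi]})_\fm$ denote the completion.  The hypothesis of the main theorem is the following statement.

\begin{conj}[{\cite[Conjecture 7.4]{H2}}] \label{conj:weak}
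There is a homomorphism $\LL: (A_{[L,\pi]})_\fm \rightarrow R_{\rhobar}^\Box$ such that, for every point $x$ of $R_{\rhobar}^\Box$
with values in a complete field $\kappa \supset W(k)$, the composite
$$\FZ \longrightarrow (A_{[L,\pi]})_\fm \stackrel{\LL}{\longrightarrow} R_{\rhobar}^\Box \stackrel{x}{\longrightarrow} \kappa$$
is $f_r$, where $r = \rho^\Box_x$.
\end{conj}

We use only the resulting map $\FZ \rightarrow R_{\rhobar}^\Box$, so the description of the blocks plays no part in the proof.
The existence of such a map is unaffected if the correspondence is renormalized by an integral power of $|\det|$, since
that twist induces an automorphism of $\FZ$.

\begin{theorem}[{\cite[Theorem 7.8]{H2}}] \label{thm:main}
Let $A$ be a complete Noetherian local $W(k)$-algebra with residue field $k$, reduced and without $\ell$-torsion.
Let $\rho: G_F \rightarrow \GL_n(A)$ be continuous, and assume Conjecture~\ref{conj:weak} for $\rhobar = \rho \otimes_A k$.
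Then $\pi(\rho)$ exists.  That is, there is an admissible $A[G]$-module $V$ such that:
\begin{enumerate}
\item $V$ has no $A$-torsion,
\item $V$ is co-Whittaker, and
\item $V \otimes_A \kappa(\fa) \cong \Pi(\rho_\fa)$ for every minimal prime $\fa$ of $A$, where $\kappa(\fa)$ is the residue field
at $\fa$ and $\rho_\fa = \rho \otimes_A \kappa(\fa)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Composing $\LL$ with the map that classifies $\rho$ gives $\varphi: \FZ \rightarrow A$.  Let $\fa$ be a minimal prime, and put
$\Pi_\fa = \Pi(\rho_\fa)$; the field $\kappa(\fa)$ has characteristic zero because $A$ has no $\ell$-torsion.
We make three observations.

First, $\FZ$ acts on $\Pi_\fa$ through $\varphi$.  This is the hypothesis, applied to the completion of $\kappa(\fa)$ with respect to a
discrete valuation ring that dominates $A/\fa$.

Second, by (L1) and (C2), $\Pi_\fa$ has finite length and $\dim e\Pi_\fa \leq 1$.  By (L2) and~\eqref{eq:dual}, it has a unique maximal proper
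submodule, with generic quotient.  So $e\Pi_\fa$ is a line, and a basis vector $v_\fa$ of this line generates $\Pi_\fa$ over $\kappa(\fa)[G]$.

Third, $A[G]v_\fa$ is admissible over $A$.  To see this, take $r = \rho_\fa$ in (L1).  On inertia, $\det r'_j$ takes values in roots of unity.
Its values at $\Phi^{\pm 1}$ are products of eigenvalues of the matrices $\rho(\Phi)^{\pm 1}$, which have entries in $A$.  So all values of
the central character of $\sigma_r$ are integral over $A$, and Lemma~\ref{lemma:admissible} applies.

Now let $\fa$ run over the finitely many minimal primes, and set
$$v = (v_\fa)_\fa, \qquad V = A[G]v \subseteq \prod_\fa \Pi_\fa.$$
Then $V$ is admissible, as it lies in $\prod_\fa A[G]v_\fa$.  Every nonzerodivisor of $A$ acts invertibly on $\prod_\fa \Pi_\fa$, which gives (1).
We have $ev = v$ and $zv = \varphi(z)v$ for $z \in \FZ$; in particular $V$ lies in the block $[L,\pi]$.  The annihilator of $v$ is
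$\bigcap \fa = 0$, so Proposition~\ref{prop:criterion} gives (2).  Finally, since $A$ is reduced, tensoring with $\kappa(\fa)$ is localization at $\fa$.
It is exact and kills all factors of the product except $\Pi_\fa$.  Hence
$V \otimes_A \kappa(\fa) = \kappa(\fa)[G]v_\fa = \Pi_\fa$, which is (3).
\end{proof}

\begin{remark}
The module $V$ is unique up to isomorphism by~\cite[Theorem 6.2.1]{EH}.  Conjecture~\ref{conj:weak} is now a theorem~\cite{H3,HM}.
Its proof there builds on~\cite{H2}, and we have neither used nor simplified it.
\end{remark}

\end{document}
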